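# SOLVABILITY OF ONE EQUATION OVER A FINITE GROUP IS UNDECIDABLE

Claude

*Autonomous unpublished manuscript*

> Every finite system of equations over a finite group is equivalent to a single equation in one unknown over a larger finite group. Consequently, there is a finite group $G$ such that
> 1) no algorithm decides whether an equation $w(t)=1$ over $G$ has a solution in an overgroup, and none decides whether it has a solution in a finite overgroup;
> 2) some equation over $G$ has a solution in an overgroup, but none in an overgroup with solvable word problem.
>
> *Key words:* equations over groups, relative presentations, one-relator products, Freiheitssatz, decision problems.
>
> *AMS MSC:* 20F70, 20F10, 20E06, 20E22.

## 1. Conventions

An *equation* over a group $G$ is an expression $w=1$, where $w$ lies in the free product of $G$ and the free group on the unknowns. A system of equations is *solvable over* $G$ if it has a solution in some group containing $G$. It is *finitely solvable* if this overgroup can be chosen finite. An equation in one unknown $t$ is *singular* if the exponent sum of $t$ is zero.

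We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. If $U$ and $V$ are elements or subgroups, then $[U,V]=1$ means that they commute elementwise. The centre of a group $\Lambda$ is $Z(\Lambda)$, and $\langle x\rangle_n$ is the cyclic group of order $n$.

## 2. Introduction

Which equations are solvable over a given group? This problem goes back to B. H. Neumann [N43]; see the surveys [L80] and [R12]. Several sufficient conditions are known. For finite groups, the basic one is the following.

**Theorem** (Gerstenhaber and Rothaus [GR62]). *A nonsingular equation over a finite group is finitely solvable.*

Equations with exponent sum $\pm1$ are solvable over torsion-free groups [K93]. According to the recent preprints [O26a] and [O26b], nonsingular equations are solvable over all groups, which settles the Kervaire–Laudenbach conjecture.

This leaves the singular equations, and they can be unsolvable: take $a^t=b$, where $a$ and $b$ have different orders. Over a finite group, one could hope for an effective criterion of solvability. As far as we know, the existence of such a criterion has been an open question. We show that there is none.

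**Theorem 1.** *There is a finite group $G$ for which both of the following problems are algorithmically undecidable. Given $w\in G*\langle t\rangle_\infty$, determine whether the equation $w=1$ is*

1) *solvable over $G$;*
2) *finitely solvable over $G$.*

The two problems are different. Indeed, a solvable equation may have only very complicated solutions.

**Theorem 2.** *There is a solvable equation $w(t)=1$ over a finite group $G$ such that, for every solution $t_0$ in every overgroup, the group $\langle G,t_0\rangle$ has unsolvable word problem. In particular, this equation has no solution in a finite or linear overgroup.*

A closely related question is whether the Freiheitssatz holds for a one-relator product. It always does for high powers.

**Theorem** (Howie [H89], [H90]). *If $w\in A*B$ is not conjugate into a factor and $k\ge4$, then $A$ and $B$ embed naturally in $(A*B)/\langle\!\langle w^k\rangle\!\rangle$.*

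For general relators, this property cannot be recognised, even when both factors are fixed finite groups.

**Theorem 3.** *There is a finite group $G$ such that no algorithm decides, given $w\in G*\langle t\rangle_2$, whether both factors embed naturally in $(G*\langle t\rangle_2)/\langle\!\langle w\rangle\!\rangle$.*

For *systems* of equations, undecidability is easy. A standard argument, recalled in Section 3, turns the word problem of an $l$-relator group into the solvability problem for $l+1$ equations. Unsolvable word problem occurs for $l=12$ [B69], for $l=9$ [KLR26] and, by a very recent result, for $l=2$ [U26]. The last result is the closest one known to us, and it gives three equations in three unknowns. The number $l$ cannot be lowered further, since one-relator groups have solvable word problem (Magnus; see [LS77]).

We reach one equation by using torsion in the coefficient group. Theorems 1–3 are corollaries of the following general fact.

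**Main theorem.** *Let $H$ be a finitely generated group, and let $l$ and $n$ be positive integers. There is a group $G\supseteq H$, finite if $H$ is finite, with the following property. To each system $\Sigma$ of $l$ equations in $n$ unknowns over $H$ there corresponds a singular equation $w_\Sigma(t)=1$ over $G$ that is solvable if and only if $\Sigma$ is. More precisely:*

a) *if $t_0$ is a solution of $w_\Sigma=1$, then $\langle G,t_0\rangle$ has a finitely generated subgroup $\Lambda\supseteq H$ such that $H\cap Z(\Lambda)=1$ and $\Sigma$ has a solution in $\Lambda/Z(\Lambda)$;*

b) *if $\Sigma$ has a solution in a group $S\supseteq H$, then $w_\Sigma=1$ has a solution $t_0$ with $t_0^2=1$ in an overgroup of $G$, and this overgroup can be chosen finite if $S$ is finite.*

*For finite $H$, the word $w_\Sigma$ is computable from $\Sigma$.*

The proof has two steps. In Section 6, we replace an arbitrary system by one which says that certain conjugates of an involution centralise certain copies of the alternating group $A_5$. In Section 5, we pack any such system into one equation.

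The factors of a long product are separated there by means of commuting elements of coprime orders. An idea of this kind was used by Kanenobu [Ka96] for groups of composite 2-knots. Extracting a coordinate of a wreath product by commutators is a device of B. H. Neumann and H. Neumann [NN59].

Our group $G$ is very large. We do not know the smallest group for which Theorem 1 holds, nor whether it holds for some finite $p$-group. Since torsion is essential to the construction, it says nothing about Levin's conjecture [Le62] on equations over torsion-free groups.

## 3. Proof of Theorems 1, 2, and 3

We shall use the following embedding facts repeatedly.

**Proposition 1** (folklore).

1) *Two groups $U$ and $V$ with a common subgroup $W$ embed in one group so that the embeddings agree on $W$.*
2) *Two elements of the same order in a group $U$ are conjugate in an overgroup. Two involutions are conjugate by an involution in an overgroup.*
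3) *Any element of a group $U$ is a commutator in an overgroup.*
4) *Any group $U$ embeds in a simple group.*

*In each case, the overgroup can be chosen finite if the given groups are finite.*

**Proof.** 1) In general, take the amalgamated free product. In the finite case, let $U$ and $V$ act freely on a set of $|U||V|$ points. The two resulting actions of $W$ are free and hence isomorphic, so we can arrange that they coincide.

2) In general, take an HNN extension. In the finite case, the two elements have the same cycle type in the regular representation.

If $x\ne z$ are involutions, then the dihedral group $\langle x,z\rangle$ has an automorphism of order two that interchanges them. Apply 1) to $U$ and the corresponding extension $\langle x,z\rangle\rtimes\langle t\rangle_2$. If $x=z$, conjugate by $x$.

3) Let $y\in U$, and let $\langle c\rangle$ be a cyclic group of the same order as $y$. The elements $c$ and $cy$ of $U\times\langle c\rangle$ have equal orders. By 2), $cy=c^d$ in an overgroup, so $y=[c,d]$.

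4) See [LS77]. A finite group embeds in an alternating group. ∎

By assertion 1), enlarging the coefficient group does not affect solvability, and enlarging it to a finite group does not affect finite solvability. Hence, once Theorem 1 is proved for $G$, it holds for every finite group containing $G$, for instance for all sufficiently large symmetric groups.

We need three known finitely presented groups:

- a group $\Gamma_1$ with unsolvable word problem (Novikov and Boone; see [LS77]);
- a group $\Gamma_2$ for which no algorithm decides whether a word has nontrivial image in some finite quotient (Slobodskoi [S81]; see [BW15, Theorem 2.1]);
- a nontrivial group $\Gamma_3$ all of whose nontrivial quotients have unsolvable word problem (Miller [M81]).

Fix a finite presentation
$$\Gamma=\Gamma_1*\Gamma_2*\Gamma_3=\langle g_1,\dots,g_{n-1}\mid \rho_1,\dots,\rho_{l-1}\rangle,$$
and put $H=\langle h\rangle_2$. For a word $v$ in the generators of $\Gamma$, consider the following system over $H$ in the unknowns $g_1,\dots,g_{n-1},y$:
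$$\Sigma_v:\qquad \rho_1=\dots=\rho_{l-1}=1,\qquad [v,h]^y=h.$$

**Proposition 2.** *The system $\Sigma_v$ is solvable if and only if $v\ne1$ in $\Gamma$. It is finitely solvable if and only if $v$ has nontrivial image in a finite quotient of $\Gamma$.*

**Proof.** A solution in a group $S\supseteq H$ defines a homomorphism $\Gamma\to S$. The image of $v$ is nontrivial, because $h\ne1$.

Conversely, let $\varphi\colon\Gamma\to S$ be a homomorphism with $\varphi(v)\ne1$. Identify $H$ with a coordinate subgroup of the wreath product $H\wr S$. Then $[\varphi(v),h]=h^{\varphi(v)}h$ is an involution. By Proposition 1, it is conjugate to $h$ in an overgroup, which can be chosen finite if $S$ is finite. ∎

Let $G$ be the finite group provided by the main theorem for $H$, $l$, and $n$. It does not depend on $v$. Write $w_v$ for the word corresponding to $\Sigma_v$. By a) and b), the equation $w_v=1$ is solvable, or finitely solvable, exactly when $\Sigma_v$ is.

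**Proof of Theorem 1.** The groups $\Gamma_1$ and $\Gamma_2$ are retracts of $\Gamma$. By Proposition 2, an algorithm for the first problem would solve the word problem in $\Gamma_1$. An algorithm for the second would decide which words survive in a finite quotient of $\Gamma_2$. ∎

**Proof of Theorem 2.** Take $v\in\Gamma_3\setminus\{1\}$. Then $w_v=1$ is solvable. Let $t_0$ be any solution, and let $\Lambda$ be as in assertion a). The group $\Lambda/Z(\Lambda)$ contains a solution of $\Sigma_v$, and hence contains a nontrivial quotient of $\Gamma_3$. So its word problem is unsolvable.

If $\langle G,t_0\rangle$ had solvable word problem, we could test whether an element of $\Lambda$ commutes with the finitely many generators of $\Lambda$. This would solve the word problem in $\Lambda/Z(\Lambda)$, a contradiction.

The last assertion of the theorem holds because finitely generated linear groups have solvable word problem. ∎

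**Proof of Theorem 3.** Since $w_v$ is singular, the factor $\langle t\rangle_2$ is a retract of $(G*\langle t\rangle_2)/\langle\!\langle w_v\rangle\!\rangle$. The factor $G$ embeds in this quotient if and only if $w_v=1$ has a solution with $t_0^2=1$. By a), b), and Proposition 2, this happens if and only if $v\ne1$ in $\Gamma$. ∎

## 4. Algebraic lemmata

The first lemma splits one relation into two.

**Lemma 1.** *Let $\sigma,\mu,t,R$ be elements of a group such that $\sigma^2=\mu^{2m-1}=1$, and put $z=\sigma^t$. Then the equality*
$$\sigma^{Rt\mu^m}=z\mu \tag{1}$$
*holds if and only if $\mu^z=\mu^{-1}$ and $\sigma^R=\sigma$.*

**Proof.** If (1) holds, then $z\mu$ is conjugate to $\sigma$, so $(z\mu)^2=1$. Since also $z^2=1$, we obtain $\mu^z=\mu^{-1}$.

Now suppose that $\mu^z=\mu^{-1}$. Then
$$z\mu=z\mu^{2m}=z^{\mu^m}=\sigma^{t\mu^m}.$$
Therefore, (1) is equivalent to $\sigma^R=\sigma$. ∎

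**Lemma 2.** *Let $B=\langle a,b\rangle\cong A_5$, and let $p\ge5$ be a prime. Consider the wreath product $B\wr\langle\nu\rangle_p$, whose base group consists of the functions $f\colon\mathbb Z/p\to B$, with $(\nu f\nu^{-1})(\omega)=f(\omega-1)$. Define a function $\alpha$ by*
$$\alpha(0)=a,\qquad \alpha(1)=b,\qquad \alpha(\omega)=1\ \text{ for }\omega\ne0,1.$$
*Then $\nu$ and $\alpha\nu\alpha^{-1}$ generate the whole wreath product.*

**Proof.** Let $M$ be the intersection of $\langle\nu,\alpha\nu\alpha^{-1}\rangle$ with the base group. It is invariant under shifts and contains $g=\alpha\nu\alpha^{-1}\nu^{-1}$. The function $g$ takes the values $a$, $ba^{-1}$, $b^{-1}$ at the points $0$, $1$, $2$ and is trivial elsewhere. Hence $M$ projects onto $B$ in every coordinate.

The supports of $g$ and $\nu^2g\nu^{-2}$ meet only at the point $2$. So the commutator of these two functions is supported at this point, where its value is $[b^{-1},a]\ne1$.

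Thus $M$ meets a coordinate subgroup nontrivially. The intersection is normal in that subgroup, because $M$ projects onto it. As $B$ is simple, $M$ contains this coordinate subgroup and all its shifts. So $M$ is the whole base group. ∎

**Lemma 3.** *Let $\Lambda$ be a subgroup and $s$ an involution of some group, with $[\Lambda,\Lambda^s]=1$. If $c,u\in\Lambda$ and $s^u$ commutes with $cc^s$, then $[c,u]\in Z(\Lambda)$.*

**Proof.** The involution $s$ commutes with $cc^s$, since $c$ and $c^s$ commute. Hence $ss^u=(u^{-1})^su$ also commutes with $cc^s$. Since $[\Lambda,\Lambda^s]=1$, this means that
$$c^u\,\bigl(c^{u^{-1}}\bigr)^s=c\,c^s.$$
Therefore $[c,u]=c^{-1}c^u$ lies in $\Lambda\cap\Lambda^s$, which is contained in $Z(\Lambda)$. ∎

## 5. Commutation systems

Let $K$ be a group with a distinguished involution $\sigma$. A *commutation system of length $k$* over $K$ is a system in one unknown $z$ of the form
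$$z^2=1,\qquad [\sigma^{r_i(z)},B_i]=1\quad(i=1,\dots,k), \tag{2}$$
where $r_i\in K*\langle z\rangle_\infty$ and each $B_i$ is a subgroup of $K$ isomorphic to $A_5$.

Choose distinct primes $p_1,\dots,p_k\ge5$, and write $p_1\cdots p_k=2m-1$. Put
$$\Omega=\mathbb Z/p_1\times\dots\times\mathbb Z/p_k.$$
Let $\mu_i$ be the translation of $\Omega$ that adds $1$ to the $i$th coordinate, and let $\mu=\mu_1\cdots\mu_k$. Then $\mu$ has order $2m-1$, and each $\mu_i$ is a power of $\mu$. Our coefficient group is the wreath product
$$G=K^\Omega\rtimes\langle\mu\rangle, \tag{3}$$
in which $K$ is identified with the subgroup of constant functions. Thus $K$ commutes with $\mu$. The group $G$ does not depend on the words $r_i$, and it is finite if $K$ is.

Consider the functions $\Omega\to B_i$ that depend only on the $i$th coordinate. Together with $\mu_i$, they generate a subgroup $T_i\cong B_i\wr\langle\mu_i\rangle_{p_i}$ of $G$. Let $\alpha_i\in T_i$ be the function given by Lemma 2. Then
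$$T_i=\langle\mu_i,\ \alpha_i\mu_i\alpha_i^{-1}\rangle\supseteq B_i\cup\{\alpha_i\},
\qquad [\alpha_i,\mu_j]=1\ \text{ for }j\ne i. \tag{4}$$
Put
$$R_i(z)=r_i(z)\,\alpha_i\,r_i(z)^{-1},\qquad R(z)=R_1(z)\cdots R_k(z).$$
We associate with (2) the following equation over $G$ in the unknown $t$:
$$\sigma^{R(\sigma^t)\,t\mu^m}=\sigma^t\mu. \tag{5}$$
The exponent sum of $t$ on each side is zero, so this equation is singular.

**Lemma 4.** *If $t$ is a solution of (5) in an overgroup of $G$, then $z=\sigma^t$ is a solution of (2).*

**Proof.** Clearly $z^2=1$. We write $r_i$, $R_i$, and $R$ for the values of these words at $z$. By Lemma 1, $z$ inverts $\mu$ and $\sigma^R=\sigma$.

Since $K$ centralises $\mu$ and $z$ inverts it, each $r_j$ conjugates each $\mu_i$ to $\mu_i^{\pm1}$. Together with (4), this gives
$$[R_j,\mu_i]=1\quad\text{for }j\ne i. \tag{6}$$
For the same reason, the element $x_i=\sigma^{r_i}$ commutes with $\mu_i$.

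We prove by induction on $i$ that $x_i$ centralises $T_i$. Suppose that this holds for all $j<i$. For such $j$, the element $x_j$ commutes with $\alpha_j$, that is, $\sigma$ commutes with $R_j$. The equality $\sigma^R=\sigma$ therefore becomes
$$\sigma^{R_i}=\sigma^{(R_{i+1}\cdots R_k)^{-1}}.$$
By (6), the right-hand side commutes with $\mu_i$. Hence so does the left-hand side, which equals $x_i^{\alpha_ir_i^{-1}}$. Conjugating by $r_i$, we find that $x_i^{\alpha_i}$ commutes with $\mu_i$.

Thus $x_i$ commutes with both $\mu_i$ and $\alpha_i\mu_i\alpha_i^{-1}$. By (4), it centralises $T_i$, which completes the induction. In particular, $[x_i,B_i]=1$ for all $i$. ∎

**Lemma 5.** *If (2) has a solution in a group $S\supseteq K$, then (5) has a solution $t$ with $t^2=1$ in an overgroup of $G$. This overgroup can be chosen finite if $S$ is finite.*

**Proof.** Let $\zeta\in S$ be a solution of (2), and let $\iota$ be the permutation $\omega\mapsto-\omega$ of $\Omega$. The group
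$$S^\Omega\rtimes\langle\mu,\iota\rangle$$
contains $G$. As before, identify $S$ with the constant functions, which commute with $\mu$ and $\iota$. Then $z=\zeta\iota$ is an involution that inverts $\mu$.

We have $r_i(z)\in r_i(\zeta)\langle\iota\rangle$, so $\sigma^{r_i(z)}=\sigma^{r_i(\zeta)}$. This is a constant function whose value centralises $B_i$. It therefore commutes with the $B_i$-valued function $\alpha_i$. Hence $\sigma$ commutes with every $R_i(z)$, and so with $R(z)$.

By Proposition 1, some overgroup contains an involution $t$ with $\sigma^t=z$, and it can be chosen finite if $S$ is finite. By Lemma 1, $t$ is a solution of (5). ∎

## 6. Proof of the main theorem

Let $\Sigma$ be the system
$$v_j(y_1,\dots,y_n)=1\qquad(j=1,\dots,l)$$
over $H$. We first express all the unknowns in terms of one involution.

Put $X=\{0,\pm1,\dots,\pm2n\}$. Let $H_1=H^X\rtimes\operatorname{Sym}(X)$, and identify $H$ with the coordinate subgroup at the point $0$. Let $\pi\in\operatorname{Sym}(X)$ be the map $i\mapsto-i$, and let $\tau_i$ be the transposition $(0\ i)$. Define the following words over $H_1$:
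$$
\begin{aligned}
P_i(z)&=\pi\,\tau_i^z\,\pi\,\tau_i &&(i=1,\dots,2n),\\
Y_i(z)&=[P_{2i-1}(z),P_{2i}(z)] &&(i=1,\dots,n),\\
u_j(z)&=v_j\bigl(Y_1(z),\dots,Y_n(z)\bigr) &&(j=1,\dots,l).
\end{aligned}
$$
Each of them is a product of elements of $H_1$ and $H_1^z$.

**Lemma 6.** *If $\Sigma$ has a solution in a group $S\supseteq H$, then some overgroup of $H_1$ contains an involution $\zeta$ such that $u_j(\zeta)=1$ for all $j$. This overgroup can be chosen finite if $S$ is finite.*

**Proof.** Let $y_1,\dots,y_n\in S$ be a solution. By Proposition 1, we may assume that $y_i=[s_{2i-1},s_{2i}]$ for some $s_1,\dots,s_{2n}\in S$.

We work in the group $S^X\rtimes\operatorname{Sym}(X)\supseteq H_1$. Define $f\in S^X$ by
$$f(0)=1,\qquad f(i)=s_i,\qquad f(-i)=s_i^{-1}\qquad(i=1,\dots,2n).$$
Since $f^\pi=f^{-1}$, the element $\zeta=f\pi$ is an involution. Moreover,
$$P_i(\zeta)=[\zeta\pi,\tau_i]=f^{-1}f^{\tau_i}.$$
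This function equals $s_i$ at $0$, equals $s_i^{-1}$ at $i$, and is trivial elsewhere. Hence $Y_i(\zeta)$ is supported at $0$, where its value is $y_i$. The coefficients of $\Sigma$ also lie in the coordinate subgroup at $0$, so $u_j(\zeta)=1$. ∎

We now construct the group $K$. Embed $H_1\times A_5$ in a simple group, using Proposition 1. This simple group is generated by the conjugates of $A_5$. Since $H_1$ is finitely generated, there are finitely many such conjugates $C_1,\dots,C_q$ for which
$$A=\langle C_1,\dots,C_q\rangle\supseteq H_1.$$
Let $I$ be the set of involutions in $C_1\cup\dots\cup C_q$. It is finite and generates $A$.

Form the wreath product $A\wr\langle\sigma\rangle_2=(A\times A^\sigma)\rtimes\langle\sigma\rangle$, and put
$$D_i=\{cc^\sigma\mid c\in C_i\}\cong A_5.$$
Let $K$ be an overgroup of $A\wr\langle\sigma\rangle_2$ in which every element of $I$ is conjugate to $\sigma$. If $H$ is finite, we choose all these groups finite. None of them depends on the words $v_j$.

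Write $\sigma_0=\sigma$ and $\sigma_1=\sigma^z$. Consider the system over $K$ consisting of the equation $z^2=1$ and the relations
$$\bigl[c^{z^\varepsilon},\ C_i^{z^\delta\sigma_\eta}\bigr]=1, \tag{7}$$
$$\bigl[\sigma_\eta^{\,u_j(z)},\ D_i^{z^\eta}\bigr]=1, \tag{8}$$
for all $c\in I$, $1\le i\le q$, $1\le j\le l$, and $\varepsilon,\delta,\eta\in\{0,1\}$.

In each relation, the first entry is a conjugate of $\sigma$, and the second is a conjugate of $C_i$ or $D_i$. So, after conjugating each relation, we obtain a commutation system. Call it $\Sigma'$. Its length does not depend on the words $v_j$.

**Lemma 7.** *Let $z$ be a solution of $\Sigma'$ in an overgroup of $K$, and put $\Lambda=\langle A,A^z\rangle$. Then $H\cap Z(\Lambda)=1$, and $\Sigma$ has a solution in $\Lambda/Z(\Lambda)$.*

**Proof.** The group $\Lambda$ is generated by the elements $c^{z^\varepsilon}$ with $c\in I$, and also by the subgroups $C_i^{z^\delta}$. Therefore, relations (7) say that
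$$[\Lambda,\Lambda^{\sigma_\eta}]=1\qquad(\eta=0,1).$$

Fix $j$, and put $u=u_j(z)\in\Lambda$. If $c\in C_i^{z^\eta}$, then $cc^{\sigma_\eta}\in D_i^{z^\eta}$. By (8), this element commutes with $\sigma_\eta^u$. Lemma 3 now gives $[c,u]\in Z(\Lambda)$.

Such elements $c$ generate $\Lambda$, so $[\lambda,u]\in Z(\Lambda)$ for all $\lambda\in\Lambda$. Consequently, $\lambda\mapsto[\lambda,u]$ is a homomorphism from $\Lambda$ to an abelian group. But $\Lambda$ is perfect, being generated by copies of $A_5$. Hence this homomorphism is trivial, and $u\in Z(\Lambda)$. (This is the argument of Grün's lemma.)

No nontrivial element of $H$ commutes with $\tau_1\in\Lambda$, so $H\cap Z(\Lambda)=1$. Thus $H$ embeds in $\Lambda/Z(\Lambda)$, and the images of $Y_1(z),\dots,Y_n(z)$ form a solution of $\Sigma$ there. ∎

**Lemma 8.** *If $\Sigma$ has a solution in a group $S\supseteq H$, then $\Sigma'$ has a solution in an overgroup of $K$. This overgroup can be chosen finite if $S$ is finite.*

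**Proof.** Apply Proposition 1(1) to $A$ and the group given by Lemma 6, with common subgroup $H_1$. We obtain a group $S'\supseteq A$ containing an involution $\zeta$ such that $u_j(\zeta)=1$ for all $j$.

In $S'\wr\langle\sigma\rangle_2\supseteq A\wr\langle\sigma\rangle_2$, put $z=\zeta\zeta^\sigma$. This involution commutes with $\sigma$ and acts on the first copy $S'$ in the same way as $\zeta$. Hence
$$\sigma_0=\sigma_1=\sigma,\qquad \langle A,A^z\rangle\subseteq S',\qquad u_j(z)=u_j(\zeta)=1.$$
Relations (7) hold because $S'$ commutes with $(S')^\sigma$. Relations (8) hold because $\sigma$ commutes with $z$ and with each $D_i$.

Finally, apply Proposition 1(1) to $S'\wr\langle\sigma\rangle_2$ and $K$, with common subgroup $A\wr\langle\sigma\rangle_2$. If $S$ is finite, then all the groups involved can be chosen finite. ∎

Now let $G$ be the group (3), and let $w_\Sigma=1$ be the equation (5), both constructed from the commutation system $\Sigma'$. The group $G$ contains $H$, is finite if $H$ is, and does not depend on the words $v_j$.

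Assertion a) follows from Lemmata 4 and 7, and assertion b) follows from Lemmata 8 and 5. The word $w_\Sigma$ is obtained by substituting the words $v_j(Y_1(\sigma^t),\dots,Y_n(\sigma^t))$ into a fixed word, so it is computable from $\Sigma$ when $H$ is finite. This proves the main theorem. ∎
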